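# REAL RADICAL EXPRESSIONS OF MINIMUM DEPTH

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $K$ be a real field, that is, a subfield of $\mathbb R$. A nonzero real number $r$ is a **real radical** over $K$ if $r^t\in K$ for some $t\ge1$, and the least such $t$ is its **order**. A **real radical tower** of height $d$ is a chain of real fields $K=L_0\subseteq\cdots\subseteq L_d$, each generated over the previous one by finitely many real radicals. The top fields of these towers are the real repeated radical extensions studied by Isaacs and Moulton [9]. The **depth** of a real number $\alpha$ over $K$ is the least height of a tower that reaches $\alpha$, and it is infinite if there is no such tower. Thus the depth is the number of layers of root signs needed to write $\alpha$ without leaving $\mathbb R$. When no ground field is named, we mean $\mathbb Q$.

The depth of a number cannot be read from a formula for it. For example,
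$$\sqrt{4+3\sqrt2}=\sqrt[4]2+\sqrt[4]8\qquad\text{and}\qquad \sqrt[3]{\sqrt[3]2-1}=\sqrt[3]{1/9}-\sqrt[3]{2/9}+\sqrt[3]{4/9},$$
the second identity being Ramanujan's. Nor is it enough to search the splitting field. Cardano's formula gives the real root of $X^3-3X+3$ at depth $2$, using $\sqrt5$, but no real radical tower inside the splitting field reaches this root [9, Example 9.3]. The **real denesting problem** asks for an algorithm that finds the depth of a given number, together with an expression attaining it.

Borodin, Fagin, Hopcroft and Tompa [4] took up this problem in 1985 and treated certain classes of nested square roots. Blömer [2] treated expressions of depth two, and Osipov and Kytmanov [16] reached depth three over $\mathbb Q$; see also [6]. The general algorithms of Landau [13], Horng and Huang [8] and Blömer [3] admit complex roots of unity in their output. This changes the problem, since cyclotomic fields contain real numbers of every depth, including infinite depth. To our knowledge, it has not been known whether the real depth is computable.

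We show that it is. The first step is to find one finite extension in which every real radical tower can be imitated. Write $\zeta_m$ for a primitive $m$th root of unity in $\mathbb C$.

**THEOREM A.** *Let $K$ be a real field and let $E\subseteq\mathbb C$ be a finite Galois extension of $K$. Put $m=2|E:K|$ and $S=E(\zeta_m)$. If $K=L_0\subseteq\cdots\subseteq L_d$ is any real radical tower, then the fields $L_i\cap S$ also form a real radical tower. The new tower needs only $m$th roots, and at each step it needs no more radicals than the old one.*

From this we obtain a formula for the depth in terms of a series of subgroups of $\operatorname{Gal}(S/K)$. The series plays the part that the derived series plays in Galois' theorem. The main criterion of [9] recognizes the real fields that *are* repeated radical extensions, whereas this series recognizes those that are *contained in* real repeated radical extensions. (For earlier results on the latter question, see [10].)

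In our algorithms, a real algebraic number $\alpha$ is given by all the coefficients of its minimal polynomial and an isolating interval. We write $n$ for its degree and $\ell$ for the length of these data. An **expression** is a list of instructions, starting from rational constants and using field operations and positive roots of positive numbers. A repeated subexpression is thus written only once. An expression for $\alpha$ is **optimal** if its nesting depth equals the depth of $\alpha$. All our algorithms are deterministic.

**THEOREM B.** *Let $\alpha$ be a real algebraic number.*

(a) *The depth of $\alpha$, and an optimal expression if the depth is finite, can be computed in time $2^{O(n)}\ell^{O(1)}$.*

(b) *Whether the depth is finite can be decided in polynomial time. If it is, then an expression of depth at most $7\log_2n$ can be found in polynomial time.*

Part (b) is the real counterpart of the theorem of Landau and Miller [14] on solvability by radicals. Part (a), like the algorithm of [13], constructs a splitting field, which may have exponential degree. Our next result avoids this. It applies, in particular, to every number that has a formula of bounded depth.

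**THEOREM C.** *For each fixed $d$, it can be decided in polynomial time whether $\alpha$ has depth at most $d$, and if so, an optimal expression can be found. The running time is at most $\ell^{\,C^{d+1}}$ for an absolute constant $C$.*

In odd degree, no bound on the depth is needed.

**THEOREM D.** (a) *If $\alpha$ has odd degree, then its depth, and an optimal expression if the depth is finite, can be computed in polynomial time.*

(b) *Let $K$ be any real field. If $\alpha$ lies in a real repeated radical extension of $K$ of odd degree, then its depth over $K$ is attained by a tower inside $K(\alpha)$.*

We shall see that (b) fails in even degree. We do not know whether (a) holds in even degree.

Two results of [9] will be used. Both concern a real ground field $K$.

- [9, Theorem B]: Every intermediate field of a repeated radical extension of $K$ of odd degree is a repeated radical extension of $K$.
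- [9, Theorem C]: If an irreducible polynomial of odd degree over $K$ has a root of finite depth, then it has no other real root.

## 2. Groups of real radicals.

All fields are subfields of $\mathbb C$. We write $\mu_m$ for the group of $m$th roots of unity and $c$ for complex conjugation. Note that $c$ belongs to the Galois group of every Galois extension of a real field. Put $K^{(0)}=K$, and let $K^{(j+1)}$ be generated over $K^{(j)}$ by all of its real radicals. Then $K^{(j)}$ consists of the numbers of depth at most $j$ over $K$.

Our first lemma is well known; see [12] and [7]. We include a short proof.

**(2.1) LEMMA.** *Let $K$ be a real field, let $B$ be a group of real radicals over $K$ containing $K^\times$ with finite index, and put $L=K(B)$.*

(a) *A real radical $r$ of order $t$ over $K$ has minimal polynomial $X^t-r^t$.*

(b) *Coset representatives for $B/K^\times$ form a $K$-basis of $L$.*

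(c) *Every real radical over $K$ that lies in $L$ belongs to $B$.*

(d) *If $K\subseteq M\subseteq L$, then $M=K(B\cap M)$.*

**Proof.** All conjugates of $r$ have absolute value $|r|$. If $r$ has degree $k$, its norm is therefore $\pm r^k$, and so $k\ge t$. This proves (a).

For an intermediate field $M$, let $T_M$ be the trace from $L$ to $M$, divided by $|L:M|$. By (a), applied over $M$, this map fixes the elements of $B\cap M$ and annihilates the other elements of $B$. Since $B$ spans $L$ over $K$, we obtain (d). Given a relation $\sum a_ir_i=0$ among coset representatives, divide by $r_j$ and apply $T_K$ to get $a_j=0$. This proves (b). Finally, if $s\in L$ is a real radical over $K$, then (b) shows that $K^\times$ has the same index in $\langle B,s\rangle$ as in $B$. ∎

Let $S/F$ be a finite Galois extension with group $H$, where $F$ is real and $\mu_m\subseteq S$. A **real cocycle** on $H$ is a map $z:H\to\mu_m$ such that
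$$z(gh)=z(g)\,g(z(h))\qquad\text{and}\qquad z(c)=1 .$$
The use of cocycles to detect radicals goes back to Hilbert's Theorem 90; compare [7] and [1].

**(2.4 below refers to this notation.)** For a nonzero element $r\in S$, put $z_r(g)=g(r)/r$.

**(2.2) LEMMA.** *Let $B$ be the group of nonzero real $r\in S$ with $r^m\in F$. Then $r\mapsto z_r$ induces an isomorphism from $B/F^\times$ onto the group of real cocycles on $H$.*

**Proof.** Only surjectivity needs proof. Let $z$ be a real cocycle and write $S=F(\theta)$. By the Vandermonde determinant, the sum
$$r=\sum_{g\in H}z(g)^{-1}g(\theta^k)\tag{1}$$
is nonzero for some $k$ with $0\le k<|H|$. The cocycle identity gives $h(r)=z(h)r$ for all $h\in H$. Thus $r^m\in F$, and $r$ is real because $z(c)=1$. ∎

The next lemma bounds the orders of the radicals that can occur.

**(2.3) LEMMA.** *Let $T$ be a finite Galois extension of a real field $F$, and suppose that the commutator subgroup of $\operatorname{Gal}(T/F)$ has exponent dividing $e$. If $r\in T$ is a real radical over $F$, then $r^{2e}\in F$.*

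**Proof.** Let $g\in\operatorname{Gal}(T/F)$ and write $g(r)=\epsilon r$, where $\epsilon$ is a root of unity. Then $cgc(r)=\epsilon^{-1}r=\epsilon^{-2}g(r)$. The commutator $h=g^{-1}cgc$ therefore sends $r$ to $g^{-1}(\epsilon)^{-2}r$. Since $h$ fixes all roots of unity in $T$ and $h^e=1$, we have $\epsilon^{2e}=1$. Hence $g$ fixes $r^{2e}$. ∎

**(2.4) COROLLARY.** *If a real radical $r$ over a real field $F$ lies in a finite abelian extension of $F$, then $r^2\in F$.* ∎

## 3. Theorem A.

Fix $K$, $E$, $m$ and $S$ as in Theorem A, and put $G=\operatorname{Gal}(S/K)$. The commutator subgroup $G'$ fixes $\zeta_m$, and so restriction maps it isomorphically onto $\operatorname{Gal}(E/K)'$. In particular, its exponent divides $m/2$.

Landau [13] also adjoins a root of unity determined by the Galois group. Here it serves only to enlarge the field in which we search, and it does not appear in the resulting expression.

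The following is a precise form of Theorem A.

**(3.1) THEOREM.** *Let $L\supseteq K$ be a real field, and let $L'=L(r_1,\dots,r_k)$, where the $r_a$ are nonzero real numbers with $r_a^{t_a}\in L$. Then*
$$L'\cap S=(L\cap S)(s_1,\dots,s_k)$$
*for some real numbers $s_a$ such that $s_a^{t_a}$ and $s_a^m$ both lie in $L\cap S$.*

**Proof.** By the theorem on natural irrationalities, restriction identifies $\operatorname{Gal}(SL/L)$ with $H=\operatorname{Gal}(S/L\cap S)\subseteq G$. Let $B=\langle L^\times,r_1,\dots,r_k\rangle$ and $B_0=B\cap SL$. Then $L'\cap SL=L(B_0)$ by Lemma 2.1(d).

The group $B/L^\times$ is a quotient of $\bigoplus_a\mathbb Z/t_a$. Every subgroup of a finite abelian group is isomorphic to a quotient of that group. Hence $B_0$ is generated by $L^\times$ and elements $u_1,\dots,u_k$ with $u_a^{t_a}\in L$. Lemma 2.3, applied to $SL/L$, shows that also $u_a^m\in L$.

Thus $g\mapsto g(u_a)/u_a$ is a real cocycle on $H$. By Lemma 2.2, some real $s_a\in S$ has the same cocycle. Then $s_a/u_a$ is fixed by $\operatorname{Gal}(SL/L)$, and so it lies in $L$. It follows that $s_a\in L'\cap S$ and that $s_a^{t_a},s_a^m\in L\cap S$. An element of $H$ that fixes every $s_a$ fixes $L(B_0)$, which contains $L'\cap S$. The $s_a$ therefore generate $L'\cap S$ over $L\cap S$. ∎

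Now define $G_0=G$ and
$$G_{j+1}=\{\,g\in G_j : z(g)=1\text{ for every real cocycle } z:G_j\to\mu_m\,\}.$$
By Lemma 2.2 and induction, these are subgroups containing $c$. If $S_j$ is the fixed field of $G_j$, then $S_{j+1}$ is generated over $S_j$ by the real $r\in S$ with $r^m\in S_j$.

**(3.2) THEOREM.** *We have $S\cap K^{(j)}=S_j$ for all $j$. Hence the depth over $K$ of a real number $\alpha\in S$ is the least $j$ such that $G_j$ fixes $\alpha$.*

**Proof.** The $S_j$ form a real radical tower, and so $S_j\subseteq K^{(j)}$. Conversely, let $\alpha\in S\cap K^{(j)}$. By Theorem 3.1, there is a tower $K=F_0\subseteq\cdots\subseteq F_j\subseteq S$ that reaches $\alpha$ and uses only real $m$th roots. By induction, $F_i\subseteq S_i$ for each $i$. ∎

## 4. Theorem B.

A number field is specified by the minimal polynomial of a primitive element and an approximation to that element in $\mathbb C$. We use the following known facts.

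1. Linear algebra, factorization of polynomials over number fields, construction of primitive elements and approximation of conjugates take polynomial time. A splitting field and its Galois group can be found in time polynomial in the input length and the degree of the splitting field. (See [15].)
2. In polynomial time, one can decide whether the Galois group of a rational polynomial is solvable. One can also find a chain of fields from $\mathbb Q$ to $\mathbb Q(\alpha)$ that admits no refinement [14].
3. A solvable permutation group of degree $n$ has order at most $24^{(n-1)/3}$ [5]. If it is primitive, its order is at most $n^{13/4}$ [17], [18].

**(4.1) LEMMA.** *Let $K$ be a real number field and $\alpha$ a real algebraic number, and let $N$ be the degree of the Galois closure $E$ of $K(\alpha)/K$. The depth of $\alpha$ over $K$ is either infinite or at most $2\log_2N$. It can be computed, together with an optimal expression over $K$ in the finite case, in time polynomial in $N$ and the input length.*

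**Proof.** Construct $S=E(\zeta_m)$ with $m=2N$, a primitive element $\theta$ of $S$, the group $G$ and its element $c$. We have $|G|\le N\varphi(2N)\le N^2$.

The real cocycles on $G_j$ are the solutions of a linear system over $\mathbb Z/m$ in $|G_j|$ unknowns. By Lemmas 2.1(b) and 2.2, there are exactly $|S_{j+1}:S_j|$ of them, and so we can list them and compute $G_{j+1}$. We stop when $G_j$ fixes $\alpha$ or $G_{j+1}=G_j$. This happens for some $j\le\log_2|G|$, and Theorem 3.2 then gives the depth.

For each real cocycle on $G_j$, choose a nonzero sum $r$ of the form (1). These elements have polynomial size, and they form a basis of $S_{j+1}$ over $S_j$. Taking products of one basis element from each level below $j$, we obtain a $K$-basis of $S_j$. By linear algebra, we write each $r^m\in S_j$ in this basis. We then have $r=\pm\sqrt[m]{r^m}$, and the sign is found numerically. Finally, we write $\alpha$ in the basis of the last field. ∎

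**Proof of Theorem B.** If the Galois group of the minimal polynomial of $\alpha$ is not solvable, then the depth is infinite. By Fact 2, we can therefore assume that it is solvable. Part (a) now follows from Lemma 4.1 and Fact 3.

For (b), compute a chain $\mathbb Q=L_0<\cdots<L_k=\mathbb Q(\alpha)$ that admits no refinement, with primitive elements $\alpha_i$ of $L_i$. Put $q_i=|L_i:L_{i-1}|$. Then $\alpha$ has finite depth if and only if each $\alpha_i$ has finite depth over $L_{i-1}$. The Galois group of the $i$th step is solvable and primitive of degree $q_i$, and so its order is at most $q_i^{13/4}$. Lemma 4.1 thus handles each step in polynomial time. Composing the resulting expressions gives depth at most $\sum_i\frac{13}2\log_2q_i\le7\log_2n$. ∎

## 5. Theorem C.

We shall factor rational polynomials over the infinite fields $\mathbb Q^{(j)}$. We have no polynomial bound for the degrees of the coefficients of the factors, and so we never construct the fields that they generate. Instead, we represent numbers as sums over Galois orbits.

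For the next two lemmas, let $F$ be a real field algebraic over $\mathbb Q$, and put $\Gamma=\operatorname{Gal}(\overline{\mathbb Q}/F)$. Let $g\in\mathbb Z[X]$ be monic and squarefree, with set of roots $\Omega$. Fix $y\in\Omega$, not necessarily real, and put
$$D=|F(y):F|,\qquad m=2D,\qquad \zeta=\zeta_m .$$
Let $B$ be the group of nonzero real $r\in F(y,\zeta)$ with $r^m\in F$.

**(5.1) LEMMA.** *The minimal polynomial of $y$ over $F^{(1)}$ has its coefficients in $F(B)$.*

**Proof.** Consider groups $B_0$ of real radicals over $F$ that contain $F^\times$ with finite index. Call $B_0$ *sufficient* if $F(B_0)$ contains the coefficients in question. Clearly, some $B_0$ is sufficient.

Suppose that $B_0$ is sufficient and that $r^t\in F$ for all $r\in B_0$. Put $T=F(y,\zeta_t)$ and $B_1=B_0\cap T$. By Kummer theory and Lemma 2.1(b),
$$|T(B_0):T|=|B_0:B_1|=|F(B_0):F(B_1)| .$$
Thus $T$ and $F(B_0)$ are linearly disjoint over $F(B_1)$. Since $y\in T$, it follows that $B_1$ is sufficient.

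If $r\in B_1$, then the degree of $r$ over $F(\zeta_t)$ divides $|T:F(\zeta_t)|$, which divides $D$. Hence $r^D\in F(\zeta_t)$ by Kummer theory, and so $r^m\in F$ by Corollary 2.4. We can therefore repeat the previous paragraph with $B_1$ and $m$ in place of $B_0$ and $t$. This gives a sufficient subgroup of $B$. ∎

Let $Z\subseteq\Omega\times\mu_m$ be the $\Gamma$-orbit of $z_0=(y,\zeta)$. Write $\zeta(z)$ for the second coordinate of $z\in Z$; this is a primitive $m$th root of unity. Let $\mathcal R$ be the group of functions $\rho:Z\to\mu_m$ such that $\rho(z_0)=\rho(cz_0)=1$ and
$$\rho(\gamma z)=\rho(\gamma z_0)\,\gamma(\rho(z))\qquad(\gamma\in\Gamma,\ z\in Z).\tag{2}$$
We view the elements of $\mathcal A=\mathbb Q[X,Y]/(g(X),\,Y^m-1)$ as functions on $\Omega\times\mu_m$. For $\rho\in\mathcal R$ and $a\in\mathcal A$, form the Lagrange resolvent
$$R(\rho,a)=\sum_{z\in Z}\rho(z)^{-1}a(z).$$

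**(5.2) LEMMA.** (a) *The rule $\rho(\gamma z_0)=\gamma(r)/r$ defines an isomorphism $B/F^\times\to\mathcal R$. Each nonzero $R(\rho,a)$ lies in $B$ and maps to $\rho$. Also, $|\mathcal R|\le|Z|$.*

(b) *The set $Z'=\{z\in Z:\rho(z)=1\text{ for all }\rho\in\mathcal R\}$ projects, with fibers of equal size, onto the set of conjugates of $y$ over $F^{(1)}$. For $a\in\mathcal A$, we have*
$$\sum_{z\in Z'}a(z)=\frac1{|\mathcal R|}\sum_{\rho\in\mathcal R}R(\rho,a).\tag{3}$$

(c) *Given $Z$ and the $\Gamma$-orbits on $Z\times Z$, we can list $\mathcal R$ in time polynomial in the length of $g$. In the same time, we can find for each $\rho$ a monomial $a_\rho\in\mathcal A$ such that $r_\rho=R(\rho,a_\rho)$ is nonzero, together with the sign of $r_\rho$.*

**Proof.** The monomials $X^uY^v$ with $u<\deg g$ and $v<m$ form a basis of $\mathcal A$. Their values on $\Omega\times\mu_m$ form a tensor product of two Vandermonde matrices, and the square of its determinant is a nonzero integer. By Cramer's rule, for each $\rho$ some monomial $a$ satisfies $|R(\rho,a)|\ge2^{-P}$, where $P$ is polynomial in the length of $g$.

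The rule in (a) is well defined because $r\in F(y,\zeta)$. It gives a homomorphism $B\to\mathcal R$ with kernel $F^\times$. From (2) we obtain
$$\gamma\bigl(R(\rho,a)\bigr)=\rho(\gamma z_0)\,R(\rho,a).$$
Hence $R(\rho,a)$ is real, it lies in $F(y,\zeta)$, and its $m$th power lies in $F$. This proves surjectivity, and thus $|\mathcal R|=|F(B):F|\le|Z|$.

By (a), an element $\gamma$ fixes $F(B)$ if and only if $\gamma z_0\in Z'$. Thus $Z'$ is the orbit of $z_0$ under $\operatorname{Gal}(\overline{\mathbb Q}/F(B))$, and the first assertion of (b) follows from Lemma 5.1. For fixed $z$, the map $\rho\mapsto\rho(z)$ is a character of $\mathcal R$, and so orthogonality gives (3).

For a function $\rho:Z\to\mu_m$ with $\rho(z_0)=1$, write $\rho(z')=\rho(z)\,\zeta(z)^{b(z,z')}$ with $b(z,z')\in\mathbb Z/m$. Condition (2) says exactly that $b$ is constant on each $\Gamma$-orbit in $Z\times Z$. Thus $\mathcal R$ is the solution group of a known linear system over $\mathbb Z/m$, and it is small enough to list. By the first paragraph, numerical approximation finds $a_\rho$ and the sign of $r_\rho$. ∎

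**Proof of Theorem C.** Put $\Gamma_j=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q^{(j)})$. Define a **$j$-table** for a monic squarefree $g\in\mathbb Z[X]$ to consist of

- the partition of its roots into $\Gamma_j$-orbits, and
- for each orbit $O$ and $0\le k\le\deg g$, an expression of depth at most $j$ for $\sum_{x\in O}x^k$.

A $0$-table is obtained by factoring $g$ over $\mathbb Q$. We show how to compute a $(j+1)$-table for $g$ from polynomially many $j$-tables, for polynomials whose lengths are polynomial in that of $g$.

Take $F=\mathbb Q^{(j)}$. For each root $y$, a $j$-table for $g$ supplies $D$, and hence $m$. Choose an integer linear form $\Theta$ in six variables that takes distinct values on $(\Omega\times\mu_m)^3$. We may take its coefficients to be $1,t,\dots,t^5$ for a polynomially bounded integer $t$, found by trial. Then $\Theta$ generates the algebra $\mathcal A^{\otimes3}$. Its characteristic polynomial $h$ is monic, integral, squarefree and of polynomial length.

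Compute a $j$-table for $h$. This gives the $\Gamma_j$-orbits on $(\Omega\times\mu_m)^3$, and hence, by projection, it gives $Z$ and the orbits on $Z\times Z$. Lemma 5.2(c) therefore applies. Also, by linear algebra, we can write any $a\in\mathcal A^{\otimes3}$ as a rational polynomial in $\Theta$. We thus have an expression of depth at most $j$ for the sum of $a$ over any orbit.

The main point is that *if $\rho_1\rho_2\rho_3=1$, then we can write an expression of depth at most $j$ for the product $R(\rho_1,a_1)R(\rho_2,a_2)R(\rho_3,a_3)$.* Indeed, this product equals
$$\sum_{w\in Z^3}\epsilon(w)\,(a_1\otimes a_2\otimes a_3)(w),\qquad\text{where}\quad\epsilon(z_1,z_2,z_3)=\prod_{i=1}^3\rho_i(z_i)^{-1}.$$
By (2) and our hypothesis, $\epsilon(\gamma w)=\gamma(\epsilon(w))$. On each orbit in $Z^3$, therefore, $\epsilon(w)=\zeta(z_1)^b$ for a constant $b$. The contribution of that orbit is the orbit sum of $(Y^ba_1)\otimes a_2\otimes a_3$, for which we have an expression. Since $R(1,1)=|Z|$, the same conclusion holds for products $R(\rho,a_1)R(\rho^{-1},a_2)$.

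Since $\rho^m=1$, the following product telescopes:
$$r_\rho^{\,m}=\prod_{i=0}^{m-1}\frac{r_\rho\,r_{\rho^i}\,r_{\rho^{-i-1}}}{r_{\rho^{i+1}}\,r_{\rho^{-i-1}}}.$$
Each numerator and denominator on the right is a nonzero product of the kind just treated. As $m$ is even and the sign of $r_\rho$ is known, one root extraction gives an expression of depth at most $j+1$ for $r_\rho$. The identity
$$R(\rho,a)=r_\rho\cdot\frac{R(\rho,a)\,r_{\rho^{-1}}}{r_\rho\,r_{\rho^{-1}}}$$
then gives such an expression for every resolvent. Note that we need not test whether $R(\rho,a)$ is zero. Finally, Lemma 5.2(b) gives the $\Gamma_{j+1}$-orbit of $y$, and (3) with $a=X^k$ gives its power sums. This completes the $(j+1)$-table.

Let $T_j(\ell)$ bound the time needed for a $j$-table on inputs of length at most $\ell$. We have shown that $T_{j+1}(\ell)\le\bigl(\ell\,T_j(\ell^{C_0})\bigr)^{C_0}$ for an absolute constant $C_0$. It follows that $T_j(\ell)\le\ell^{\,C^{j+1}}$ for a suitable constant $C$.

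After multiplying $\alpha$ by an integer, we can assume that its minimal polynomial $g$ is monic and integral. Compute the $j$-tables for $g$ for $j\le d$. Then $\alpha$ has depth at most $j$ exactly when $\{\alpha\}$ is a $\Gamma_j$-orbit. In that case, the first power sum of this orbit is $\alpha$ itself. ∎

## 6. Rigid extensions.

We now look for fields, much smaller than $S$, whose elements can be denested without any help from outside. The following lemma shows that radicals of odd order never cause trouble.

**(6.1) LEMMA.** *Let $M$ be a real repeated radical extension of $K$, and let $r\notin M$ be a real radical of prime order $p$ over $K$. Let $t$ be odd. If $b\in K(r)^\times$ is a $t$th power in $M(r)$, then $b=b_0v^t$ for some $b_0\in K$ and $v\in K(r)$.*

**Proof.** We work by induction on $|M:K|$, and we can assume that $M>K$. Choose a real radical $x\in M$ of prime order $q$ over $K$. Then $|K(x,r):K|=pq$ and $K(x)\cap K(r)=K$. The inductive hypothesis over $K(x)$ gives
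$$b=b_1u^t\qquad\text{with } b_1\in K(x)\text{ and } u\in K(x,r).$$

If $q=2$, take norms from $K(x,r)$ to $K(r)$. This shows that $b^2$ has the required form, and hence so does $b$, because $t$ is odd.

If $p=2$, the symmetric argument gives $b_1=b_2w^t$ with $b_2\in K$ and $w\in K(x)$. Then $wu$ is a real radical over $K(r)$. By Lemma 2.1(c), we have $wu=vx^i$ with $v\in K(r)$. Now $b/v^t=b_2x^{it}$ lies in $K(r)\cap K(x)=K$, as required.

Suppose finally that $p$ and $q$ are odd, and let $\xi=\zeta_{pqt}$. By Corollary 2.4, the group $\langle K^\times,x,r\rangle$ meets $K(\xi)$ only in $K^\times$. By Kummer theory,
$$\operatorname{Gal}(K(x,r,\xi)/K(\xi))=\langle\sigma\rangle\times\langle\tau\rangle,$$
where $\sigma$ fixes $r$ and multiplies $x$ by $\zeta_q$, while $\tau$ fixes $x$ and multiplies $r$ by $\zeta_p$. Conjugation by $c$ inverts both $\sigma$ and $\tau$. For integers $i$ and $j$, consider
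$$\epsilon=\frac{\sigma^i\tau^j(u)\cdot u}{\sigma^i(u)\cdot\tau^j(u)} .$$
We have $u^t=b/b_1$, where $\sigma$ fixes $b$ and $\tau$ fixes $b_1$. Hence $\epsilon^t=1$, and in particular, $\sigma$ and $\tau$ fix $\epsilon$. Since $u$ is real, we find that $c(\epsilon)=\sigma^{-i}\tau^{-j}(\epsilon)=\epsilon$. Thus $\epsilon$ is a real root of unity of odd order, and so $\epsilon=1$.

It follows that the $q\times p$ matrix $(\sigma^i\tau^j(u))$ has rank one. Write $u=\sum u_{kl}x^kr^l$ with $u_{kl}\in K$. The matrix $(\sigma^i\tau^j(u))$ is obtained from $(u_{kl})$ by multiplying on each side by an invertible Vandermonde matrix. Hence $(u_{kl})$ also has rank one, and so $u=wv$ with $w\in K(x)$ and $v\in K(r)$. Then $b/v^t=b_1w^t$ lies in $K(r)\cap K(x)=K$. ∎

For radicals of even order we need a further hypothesis. Call a real repeated radical extension $M$ of $K$ **rigid** if there is an intermediate field $L$ such that $M/L$ is Galois and the inclusion is the only $K$-embedding of $L$ into $\mathbb R$. In this case $|L:K|$ is odd, since the nonreal embeddings occur in pairs. If $M/K$ is rigid and $F\supseteq K$ is any real field, then $MF/F$ is rigid, with intermediate field $LF$.

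**(6.2) LEMMA.** *Let $M/K$ be rigid, and let $r\notin M$ be a real radical of prime order over $K$. Then every real radical $s$ over $K(r)$ that lies in $M(r)$ is the product of an element of $K(r)$ and a real radical over $K$ that lies in $M$.*

**Proof.** Since $s$ is a product of radicals of prime power order in $M(r)$, we can assume that its order $t$ over $K(r)$ is a prime power. We claim that $s^t=b_0v^t$ with $b_0\in K$ and $v\in K(r)$. For odd $t$, this is Lemma 6.1.

Suppose that $t$ is even. As $|L(r):K(r)|=|L:K|$ is odd, $s$ has degree $t$ over $L(r)$. Its minimal polynomial $X^t-s^t$ splits in the real Galois extension $M(r)$ of $L(r)$, and so $t=2$. Restriction identifies $\operatorname{Gal}(M(r)/L(r))$ with $\operatorname{Gal}(M/L)$. Hence $L(r,s)=L(r,\sqrt{b'})$ for some $b'\in L$, and $s^2/b'$ is a square in $L(r)$. Taking the norm to $K(r)$, which has odd degree, proves the claim.

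Now $s/v\in M(r)$ is a real radical over $K$, and hence over $M$. By Lemma 2.1(c), we have $s/v=r^is'$ with $s'\in M$. Then $s'$ is a real radical over $K$, and $s=(vr^i)s'$. ∎

**(6.3) THEOREM.** *Let $M/K$ be rigid. Put $M_0=K$, and let $M_{j+1}$ be generated over $M_j$ by all real radicals over $M_j$ that lie in $M$. Then $M\cap K^{(j)}=M_j$ for all $j$.*

**Proof.** Say that a real field $F\supseteq K$ is *good* if the following hold, where $F_0=M\cap F$.

(i) The fields $M$ and $F$ are linearly disjoint over $F_0$.

(ii) Whenever $F_0\subseteq P\subseteq M$, every real radical over $PF$ in $MF$ is the product of an element of $PF$ and a real radical over $P$ in $M$.

By (i), the fields $M$ and $PF$ are linearly disjoint over $P$, and in particular $M\cap PF=P$.

Certainly $K$ is good. Suppose that $F$ is good and that $r$ is a real radical of prime order over $F$. We show that $F(r)$ is good.

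If $r\in MF$, then (ii) shows that $F(r)=P_0F$ for some field $P_0$ between $F_0$ and $M$. Both conditions for $F(r)$ then follow at once from those for $F$. If $r\notin MF$, then $F(r)$ and $MF$ are linearly disjoint over $F$. Hence $M\cap F(r)=F_0$, and (i) holds for $F(r)$. For (ii), apply Lemma 6.2 to the rigid extension $MF/PF$, and then apply (ii) for $F$.

Every real repeated radical extension of $K$ can be built from steps of prime order, and so it is good.

Now let $K=L_0\subseteq L_1\subseteq\cdots$ be a real radical tower. We show by induction that $M\cap L_j\subseteq M_j$. Put $F=L_j$, and assume that $F_0\subseteq M_j$. By Lemma 2.1(d), the field $L_{j+1}\cap MF$ is generated over $F$ by real radicals. By (ii), it therefore equals $PF$, where $P\subseteq M$ is generated over $F_0$ by real radicals. Thus
$$M\cap L_{j+1}=M\cap PF=P\subseteq M_{j+1}.$$
This proves that $M\cap K^{(j)}\subseteq M_j$, and the reverse inclusion is clear. ∎

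## 7. Theorem D.

It remains to place a number of odd degree inside a rigid extension of small degree.

**(7.1) LEMMA.** *Let $K<L$ be real fields with no field strictly between them. Suppose that $|L:K|$ is odd and that $L$ lies in a real repeated radical extension of $K$. Let $E$ be the Galois closure of $L/K$, and define $S$ as in Theorem A. Let $N$ be the largest real subfield of $S$ that is Galois of $2$-power degree over $K$. Then $LN$ is a repeated radical extension of $K$.*

**Proof.** The group $\operatorname{Gal}(E/K)$ is solvable and acts primitively on the $K$-embeddings of $L$. It therefore has a regular normal elementary abelian $p$-subgroup $V$, where $p$ is odd. By [9, Theorem C], the involution $c$ has exactly one fixed point, and so it inverts $V$. In particular, $V$ lies in the commutator subgroup. We can thus regard $V$ as a normal subgroup of $G=\operatorname{Gal}(S/K)$ contained in $G'$, and it fixes $\mu_m$.

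The subgroup $U=\operatorname{Gal}(S/L)$ is a complement for $V$, and it contains $c$. The image of $U$ in $\operatorname{Gal}(E/K)$ acts faithfully on $V$, with $c$ acting as $-1$. Since restriction is injective on $G'$, it follows that $c$ is central in $U$.

Consider the subgroups $G_j$ of Section 3, and put $V_j=V\cap G_j$ and $U_j=U\cap G_j$. By Theorem 3.2, we have $G_j\subseteq U$, and hence $V_j=1$, for large $j$.

Let $z$ be a real cocycle on $G_j$. For $u\in U_j$, we have $z(u)=z(cuc)=z(u)^{-1}$. Hence $z$ restricts to a homomorphism $U_j\to\{\pm1\}$. On $V_j$, it restricts to a homomorphism $V_j\to\mu_p$, and the cocycle identity gives $z(uvu^{-1})=u(z(v))$.

Let $W$ be the subgroup generated by $c$ and the elements of odd order in $U$. By the previous paragraph, $W\subseteq U_j$ for every $j$. Also, $V_j/V_{j+1}$ embeds, as a $W$-module, in a product of copies of $\mu_p$. Thus $V$ has a $W$-invariant series all of whose factors are isomorphic to $\mu_p$.

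Let $A>A'$ be consecutive terms of this series, and let $\phi:A\to\mu_p$ be a $W$-homomorphism with kernel $A'$. Then $aw\mapsto\phi(a)$ is a real cocycle on $AW$, and it takes the value $1$ exactly on $A'W$. By Lemma 2.2, the fixed field of $A'W$ is generated by a real radical over the fixed field of $AW$. Hence the fixed field of $W$ is a repeated radical extension of the fixed field of $VW$.

Now $VW$ is the smallest normal subgroup of $G$ that contains $c$ and has $2$-power index. Its fixed field is therefore $N$, and the fixed field of $W=U\cap VW$ is $LN$. Since $N$ is a repeated quadratic extension of $K$, the proof is complete. ∎

**Proof of Theorem D.** For (b), the field $K(\alpha)$ is a repeated radical extension of $K$ by [9, Theorem B]. It has only one real $K$-embedding by [9, Theorem C]. It is therefore rigid, and Theorem 6.3 applies.

For (a), we can assume by Theorem B(b) that the depth is finite. Take the chain $\mathbb Q=L_0<\cdots<L_k=\mathbb Q(\alpha)$ of Section 4. For its $i$th step, compute the field $N_i$ of Lemma 7.1. This takes polynomial time, since the corresponding field $S$ has degree at most $q_i^{13/2}$ over $L_{i-1}$. Put
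$$M=\mathbb Q(\alpha)N_1\cdots N_k .$$
By Lemma 7.1, this is a real repeated radical extension of $\mathbb Q$. It is Galois over $\mathbb Q(\alpha)$, which has only one real embedding by [9, Theorem C]. Thus $M/\mathbb Q$ is rigid. Also, $|M:\mathbb Q|\le n\prod_iq_i^{13/2}=n^{15/2}$. We can therefore compute in polynomial time an algebraic integer $y$ that generates $M$, and its minimal polynomial $g$.

By Theorem 6.3, it suffices to compute the fields $M_j$. Given $F=M_j$, use the notation of Section 5. The $\Gamma$-orbits on $(\Omega\times\mu_m)^2$ are found by factoring, over $F$, the characteristic polynomial of a separating linear form. Lemma 5.2(c) then supplies $\mathcal R$ and the resolvents $r_\rho$.

A real radical over $F$ in $M$ has order dividing $|M:F|$, and so it belongs to $B$. Moreover, $r_\rho$ lies in $M$ exactly when $\rho(z)=1$ for every $z\in Z$ with first coordinate $y$. These $r_\rho$ therefore form a basis of $M_{j+1}$ over $M_j$.

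Each of these $r_\rho$ is a sum of polynomially many terms, each a root of unity times a power, with exponent less than $\deg g$, of a conjugate of $y$. It is thus an algebraic integer of $M$ whose conjugates have absolute value at most $2^P$, where $P$ is polynomial in $\ell$ and independent of $j$. Its minimal polynomial can be recovered from an approximation in polynomial time [11], and factoring over $M$ then identifies it as an element of $M$.

At most $\log_2|M:\mathbb Q|$ stages are needed to reach $\alpha$. We write out the expression as in the last paragraph of the proof of Lemma 4.1. ∎

## 8. Examples and further remarks.

Let $E$ be a real Galois extension of $K$ whose group $G$ is a $2$-group. Then $E/K$ is rigid. A real radical in $E$ over an intermediate field has only real conjugates, and so its order is at most $2$. By Theorem 6.3, the field $E\cap K^{(j)}$ is the fixed field of the $j$th iterated Frattini subgroup of $G$.

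In particular, a generator of a real cyclic extension of degree $2^k$ has depth exactly $k$. Thus $\cos(2\pi/17)$ has depth $3$, and no use of higher real roots can reduce the nesting in Gauss's formula. Likewise, $\cos(\pi/2^{k+1})$ has degree $2^k$ and depth $k$. The bound in Theorem B(b) is therefore best possible up to a constant factor.

Next, we show that oddness is needed in Theorem D(b).

**(8.1) EXAMPLE.** *There is a real number field $K$ with a real repeated radical extension $K(\alpha)$ of degree $8$ such that $\alpha$ has depth $2$ over $K$, but every tower inside $K(\alpha)$ that reaches $\alpha$ has height at least $3$.*

**Proof.** Let $G$ be the group of upper unitriangular $4\times4$ matrices over $\mathbb F_2$. Write $G=V\rtimes U$, where $V=\mathbb F_2^3$ and $U$ is the unitriangular group of degree $3$. Then $G$ embeds in $S_8$. Take a real Galois extension $E$ of $\mathbb Q$ with group $S_8$, and let $K$ be the fixed field of $G$. Let $K(\alpha)$ be the fixed field of $U$.

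The Frattini subgroup of $G$ is elementary abelian, and so $\alpha$ has depth at most $2$ over $K$. The $U$-invariant subspaces of $V$ form a chain. The fields between $K$ and $K(\alpha)$ thus form a chain of three quadratic steps. Each step of a real radical tower inside $E$ is generated by square roots, and so each step of a tower inside $K(\alpha)$ has degree at most $2$. Such a tower needs height $3$ to reach $\alpha$. By Lemma 2.1(d), the depth of $\alpha$ is not $1$. ∎

Theorem 3.1 preserves the number of radicals at each level and does not increase their orders. Since $S$ has only finitely many subfields, other optimization problems also reduce to a finite search, using Lemma 2.2. For instance, one can compute the least number of real root extractions needed for $\alpha$. One can also compute its least depth when only roots of order dividing a given integer are allowed.

Our running times are measured against the minimal polynomial, which can be exponentially longer than a formula for $\alpha$. Polynomial time in the length of a formula would have strong consequences, even at depth two. If $s$ is an irrational signed sum of square roots of positive integers, then $\sqrt{s^2}-s$ has depth $0$ exactly when $s>0$. Such an algorithm would therefore determine the sign of $s$ in polynomial time.

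Finally, for numbers of even degree and unbounded depth, we have no polynomial bound. Lemma 6.1 suggests that the difficulty lies entirely with radicals of $2$-power order. The first case to consider is that of numbers constructible by ruler and compass.
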